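\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\def\CH{\mathrm{CH}}
\def\R{\mathrm{R}}
\def\M{\mathfrak{M}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\Gm{\mathbb{G}_m}
\def\cO{\mathcal{O}}
\def\cG{\mathcal{G}}
\def\cP{\mathcal{P}}
\def\ant{\mathrm{ant}}
\def\aff{\mathrm{aff}}
\def\red{\mathrm{red}}
\def\id{\mathrm{id}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\newcommand{\cl}[1]{\langle #1\rangle}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\title{Proper pushforwards for algebraic stacks\\ with arbitrary stabilizers}
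\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bae, Schmitt and Skowera constructed proper pushforwards on Kresch's Chow groups when the target stack has affine stabilizers. We construct them for arbitrary targets, under a condition on the maps induced between stabilizers and between their largest affine quotients. Among conditions on the kernels of these maps, ours is optimal, in every characteristic and for every coefficient ring between $\ZZ$ and $\QQ$. In particular, Kresch's Chow groups do not admit pushforwards along all proper representable morphisms, even rationally. As an application, we extend the theory of tautological classes on the stacks $\M_{g,n}$ of prestable curves to the remaining case $(g,n)=(1,0)$.

\medskip
\noindent 2020 Mathematics Subject Classification:\\
14C15, 14A20 (Primary) 14C17, 14H10 (Secondary)
\end{abstract}

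\tableofcontents

\section{Introduction}
Let $X$ be an algebraic stack of finite type over a field $k$, and let $\CH_*(X)$ be its Chow groups in the sense of Kresch \cite{Kre}. By construction these groups are covariant for projective morphisms. Many morphisms in moduli theory, such as the universal prestable curve, are proper but not projective.

Bae, Schmitt and Skowera \cite[Theorem 1.1]{BS} constructed a pushforward along a proper morphism $f\colon X\to Y$ when $Y$ is stratified by global quotient stacks. It is integral if $f$ is representable and rational if $f$ is of Deligne--Mumford type. Their hypothesis says that all geometric stabilizers of $Y$ are affine \cite[Proposition 3.5.9]{Kre}. It fails for the stack $\M_{1,0}$ of unmarked curves of genus one, which is excluded in \cite{BS}.

One would like to drop the hypothesis altogether. We show that this is impossible, and we find the condition that should replace it.

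\subsection*{Proper pushforwards without affine stabilizers}
Fix a subring $\Lambda\subseteq\QQ$. All cycles and Chow groups have coefficients in $\Lambda$. An algebraic group $G$ has a largest affine quotient $G^\aff=G/G^\ant$, and $G^\ant$ is called its anti-affine part. Write $G_x$ for the stabilizer of a geometric point $x$. For a morphism $f\colon X\to Y$ put
\[
K_x=\ker\big(G_x\to G_{f(x)}\big),\qquad N_x=\ker\big(G_x^\aff\to G_{f(x)}^\aff\big).
\]

\begin{definition}\label{def:adm}
A proper morphism $f\colon X\to Y$ is \emph{$\Lambda$-admissible} if, for every geometric point $x$ of $X$,
\begin{enumerate}[label=(\roman*)]
\item $K_x$ is finite, of order invertible in $\Lambda$;
\item $N_x$ contains no copy of $\Gm$, and no copy of $\mu_\ell$ for a prime $\ell\notin\Lambda^\times$.
\end{enumerate}
\end{definition}

For example, $f$ is $\ZZ$-admissible if and only if it is proper and representable and all $N_x$ are unipotent. Admissible morphisms include the projective ones and are closed under composition.

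\begin{theorem}[see Section \ref{sec:push}]\label{thm:main}
There is a unique way to assign homomorphisms $f_*\colon \CH_d(X)\to\CH_d(Y)$ to all $\Lambda$-admissible morphisms $f\colon X\to Y$ of algebraic stacks of finite type over $k$ so that:
\begin{enumerate}[label=(\arabic*)]
\item $f_*[V]=\deg(V/f(V))\,[f(V)]$ for integral closed substacks $V\subseteq X$;
\item $(gf)_*=g_*f_*$, and $f_*$ is Kresch's pushforward if $f$ is projective;
\item $u^*f_*=f_{1*}v^*$ whenever $u\colon Y_1\to Y$ is flat and the base change $f_1\colon X_1\to Y_1$ is admissible, where $v\colon X_1\to X$ is the projection.
\end{enumerate}
These maps commute with refined Gysin maps for regular local immersions and satisfy the projection formula for Chern classes. They agree with the pushforwards of \cite{BS} wherever those are defined.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $f\colon X\to Y$ be proper with finite diagonal.
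\begin{enumerate}[label=(\alph*)]
\item If $Y$ has affine stabilizers, then $f_*$ exists once the orders of the groups $K_x$ are inverted.
\item If no group $G_y^\ant$, for $y$ a geometric point of $Y$, contains $\Gm$, then $f_*$ exists with rational coefficients.
\end{enumerate}
\end{corollary}

Part (a) contains \cite[Theorem 1.1]{BS}. Part (b) applies to $\M_{1,0}$ and to classifying stacks of abelian schemes.

\subsection*{Optimality of the hypothesis}
The need for (i) is easy to see. For a proper algebraic group $K$, the identity of $\Spec k$ factors through $BK$. If $K$ is finite, then (1) and (2) force its order to be invertible. If $\dim K>0$, then $\CH_0(BK)=0$ by \cite[Theorem 2.1.12(v)]{Kre}, and (2) cannot hold.

Each of the subgroups excluded in (ii) also gives an obstruction.

\begin{theorem}[see Section \ref{sec:counter}]\label{thm:sharp}
Let $k$ and $\Lambda$ be arbitrary.
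\begin{enumerate}[label=(\alph*)]
\item Let $\ell\notin\Lambda^\times$ be a prime, possibly the characteristic of $k$. There is a proper, flat, representable morphism $f\colon X\to Y$ with $N_x\subseteq\mu_\ell$ for all $x$, such that no homomorphism $f_*$ satisfies $f_*h_*=(fh)_*$ for all closed immersions $h$ with $fh$ projective.
\item Let $r\in\{1,2\}$. There is a proper, smooth, representable morphism $f\colon X\to Y$ with $N_x\subseteq\Gm^r$ for all $x$, such that no homomorphisms $f_*\colon\CH_d(X)\to\CH_d(Y)$ commute with flat base change. For $r=2$, compatibility with representable flat base change is already impossible.
\end{enumerate}
\end{theorem}

In (b) we use only base changes of $f$ that are projective or isomorphic to $f$, so the statement presupposes no further pushforwards. The example is a natural one: $f$ is the universal curve over the stack of torsors under a fixed elliptic curve, equipped with $r$ line bundles of degree zero.

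Now consider any condition on the groups $N_x$ that passes to subgroups and is insensitive to extension of the ground field. By Theorems \ref{thm:main} and \ref{thm:sharp}, it yields pushforwards satisfying (1)--(3) if and only if it implies (ii). This is the sense in which our hypothesis is optimal. We do not claim that every individual non-admissible morphism lacks a pushforward.

\subsection*{The tautological ring in genus one without markings}
Let $\mathcal A$ be a semigroup as in \cite[Section 2.2]{BS}, and let $\M_{g,n,a}$ be the stack of $\mathcal A$-valued prestable curves of total value $a$. We remove the restriction $(g,n)\neq(1,0)$ from \cite[Theorem 1.4]{BS}. The stack $\M_{1,0,0}$ is empty, so we assume $a\neq0$.

\begin{theorem}[see Section \ref{sec:taut}]\label{thm:taut}
The universal curve $\pi\colon\M_{1,1,a}\to\M_{1,0,a}$ is $\ZZ$-admissible, so the classes $\kappa_m=\pi_*(\psi_1^{m+1})$ exist integrally. With rational coefficients, $\CH^*(\M_{1,0,a})$ is a commutative ring, and pullbacks by gluing and forgetful maps are ring homomorphisms satisfying the projection formula. The tautological ring $\R^*(\M_{1,0,a})$ is spanned by decorated strata classes, and its pullbacks by these maps are tautological.
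\end{theorem}

The ring $\R^*(\M_{1,0})$ is then obtained by restriction, as in \cite[Definition 1.3]{BS}.

\subsection*{Relations to other work}
The strategy of comparing Chow groups with \emph{restricted} Chow groups, built from bundles and projective morphisms on the target, comes from \cite[Appendix B]{BS}. There the comparison is proved on quotient strata and glued with Kresch's extended excision sequence. Such strata need not exist in our setting. We instead construct Chern classes on restricted Chow groups and deduce homotopy invariance. The construction combines generically free representations, as used by Totaro \cite{Tot} and Edidin--Graham \cite{EG}, with Fulton's proof that intersection of divisors is commutative \cite[Theorem 2.4]{Ful}. We also use the familiar decomposition of the diagonal (compare \cite{ES}). The treatment of degrees follows Vistoli \cite{Vis}.

Cela and Iribar L\'opez \cite{CI} prove further compatibilities for the pushforward of \cite{BS}, under the same hypothesis on the target. Khan \cite{Kha} defines motivic Chow groups of Artin stacks. They have pushforwards along all proper representable morphisms, and rationally along proper morphisms that are relatively Deligne--Mumford or tame. They agree with Kresch's groups for stacks with affine stabilizers over a perfect field \cite[Theorem B.1]{Kha}. Theorem \ref{thm:sharp} shows that no such comparison, compatible with projective pushforward and smooth pullback, holds for all stacks. For Kresch's groups of stacks with non-affine stabilizers, we know of no earlier result beyond the projective case.

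\subsection*{Structure of the paper}
Section \ref{sec:prelim} contains preliminaries on stabilizers and cycles. Section \ref{sec:chern} constructs Chern classes on restricted Chow groups and proves homotopy invariance. Theorems \ref{thm:main}, \ref{thm:sharp} and \ref{thm:taut} are proved in Sections \ref{sec:push}, \ref{sec:counter} and \ref{sec:taut}.

\section{Stabilizers and cycles}\label{sec:prelim}
Until Section \ref{sec:taut}, stacks are as in \cite{Kre}: algebraic and of finite type over $k$, with quasi-compact and separated diagonal. Flat morphisms have constant relative dimension. A morphism is projective if it factors through a closed immersion into $\PP(\mathcal E)$ for a coherent sheaf $\mathcal E$ on the target. Finite morphisms and blowups are projective. Algebraic groups may be non-reduced.

An integral stack $V$ is generically a gerbe over a scheme with function field $k(V)$. A line bundle on which the generic stabilizer acts trivially descends to $k(V)$, so it has a nonzero rational section. A Cartier divisor $D$ on $V$ is a line bundle $\cO(D)$ with a nonzero rational section, and $[D]$ is its cycle.

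\subsection{Admissible morphisms}
The anti-affine part of an algebraic group has only constant regular functions, and its formation commutes with field extension \cite[Section 3.2]{Bri}. It therefore acts trivially on every linear representation, and any homomorphism $G\to H$ sends $G^\ant$ into $H^\ant$.

Call an affine algebraic group over an algebraically closed field \emph{small} if it contains neither $\Gm$ nor any $\mu_\ell$ with $\ell\notin\Lambda^\times$ prime.

\begin{lemma}\label{lem:small}
A group $N$ is small if and only if every character of every closed subgroup of $N$ has finite order, invertible in $\Lambda$. Subgroups and extensions of small groups are small.
\end{lemma}
\begin{proof}
The condition on characters clearly implies that $N$ is small. Conversely, let $N$ be small and let $\chi$ be a character of $H\subseteq N$. The group $H^0_\red$ contains no torus, so it is unipotent, and $\chi$ has finite order. If this order is not invertible, then a power of $\chi$ maps $H$ onto $\mu_\ell$ for a prime $\ell\notin\Lambda^\times$.

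Suppose that $\ell$ is not the characteristic. By Jordan decomposition, a semisimple element of $H$ maps to a generator of $\mu_\ell$. The diagonalizable group it generates contains $\mu_\ell$, a contradiction.

Suppose that $\ell$ is the characteristic. Then $H^0$ maps onto $\mu_\ell$. An affine algebraic group over an algebraically closed field with no nontrivial subgroup of multiplicative type is unipotent \cite[Exp.~XVII, 4.6.1]{SGA3}. Hence $H^0$ contains $\mu_q$ for some prime $q$. As $H^0_\red$ is unipotent, $q=\ell$, again a contradiction.

The last assertion follows from the condition on characters.
\end{proof}

We call a morphism \emph{$\Lambda$-proper} if it is proper and satisfies (i), and \emph{mild} if it satisfies (ii). The $\Lambda$-proper morphisms are stable under composition and base change. We call $f$ \emph{neutral} if it is representable and $G_{f(x)}^\ant\subseteq G_x$ for all $x$.

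\begin{lemma}\label{lem:perm}
\begin{enumerate}[label=(\alph*)]
\item If $f$ and $g$ are mild, so is $gf$. If $gf$ is mild, so is $f$.
\item Neutral morphisms are mild and are stable under composition and base change. Projective morphisms, and representable morphisms with affine geometric fibres, are neutral.
\item Admissible morphisms are stable under neutral base change.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from the exact sequence $1\to N_x(f)\to N_x(gf)\to N_{f(x)}(g)$.

For a neutral morphism we have $G_x^\ant=G_{f(x)}^\ant$, so $N_x=1$. Stability follows from the functoriality of anti-affine parts. In the two examples of (b), the group $G_y^\ant$ acts trivially on the fibre over $y$, because it acts trivially on $\mathcal E_y$, respectively on the coordinate ring of the fibre.

In (c), let $Y_1\to Y$ be neutral and $X_1=X\times_YY_1$. Then $X_1\to X\to Y$ is mild, so $X_1\to Y_1$ is mild by (a).
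\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}, given Theorem \ref{thm:main}]
In (a), the group $G_x$ is affine and $N_x=K_x$, so (i) implies (ii).

In (b), suppose that $\Gm\subseteq N_x$, and let $H\subseteq G_x$ be its preimage. Then $H$ maps to $G_{f(x)}^\ant$ with finite kernel, so its image $H'$ has a character of infinite order. By Chevalley's theorem, $(H')^0_\red$ is an extension of an abelian variety by a smooth connected affine group. The character is nontrivial on this affine group, which therefore contains $\Gm$. This contradicts the hypothesis.
\end{proof}

\subsection{Pushforward of naive cycles}
Let $Z_*(X)$ be the free $\Lambda$-module on the integral closed substacks of $X$. A cycle is rationally equivalent to zero if it is a linear combination of divisors of rational functions on such substacks. The quotient of $Z_*(X)$ by these cycles is the naive Chow group.

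\begin{lemma}\label{lem:naive}
A $\Lambda$-proper morphism $f\colon X\to Y$ induces a map $Z_d(X)\to Z_d(Y)$, $[V]\mapsto\deg(V/W)[W]$, where $W=f(V)$ and the degree is zero if $\dim V>\dim W$. These maps are functorial, commute with flat base change and preserve rational equivalence. For a Cartier divisor $D$ on $W$ we have
\begin{equation}\label{eq:naiveproj}
f_*[D|_V]=\deg(V/W)\,[D].
\end{equation}
\end{lemma}
\begin{proof}
For algebraic spaces this is \cite[Sections 1.4 and 1.7]{Ful}, see \cite[Section 6.1]{EG}. There $f_*\dv\phi$ is the divisor of the norm of $\phi\in k(V)^*$ if $\dim V=\dim W$, and is zero otherwise. Cycles and rational functions satisfy smooth descent, so the lemma holds for representable $f$.

Now let $Y$ be a scheme, so that $X$ has finite diagonal. Let $e$ be the order of the generic stabilizer of $V$. When the dimensions agree, set $\deg(V/W)=[k(V):k(W)]/e$. A finite surjection $V'\to V$ from an integral algebraic space has degree $e\,[k(V'):k(V)]$. Hence
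\begin{equation}\label{eq:cover}
f_*h_*=(fh)_*\quad\text{for $h\colon T\to X$ finite with $fh$ representable.}
\end{equation}
A stack with finite diagonal admits a finite surjection $h$ from a scheme \cite[Theorem 2.7]{EHKV}, and $h_*$ is surjective on $\QQ$-cycles. Thus \eqref{eq:cover} reduces \eqref{eq:naiveproj}, and flat base change between schemes, to the representable case. In the same way, $f_*\dv\phi$ is $e^{-1}$ times the divisor of the norm of $\phi$, or zero if the dimension drops.

For arbitrary $Y$, define $f_*$ by descent from an atlas. Flat base change, \eqref{eq:naiveproj} and \eqref{eq:cover} can be checked on atlases. The norm of $\phi$, computed over an atlas of $W$, commutes with smooth base change. So it descends to some $\psi\in k(W)^*$, and $f_*\dv\phi=e^{-1}\dv\psi$, where $e$ is now the order of the generic relative stabilizer.

To check functoriality for $g\colon Y\to Z$, we may assume that $Z$ is a scheme. Choose finite surjections $h'\colon T'\to Y$ and $(h,f')\colon T\to X\times_YT'$ from schemes. By \eqref{eq:cover},
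\[
g_*f_*h_*=g_*h'_*f'_*=(gh')_*f'_*=(gfh)_*=(gf)_*h_*.\qedhere
\]
\end{proof}

\subsection{Restricted Chow groups}
A \emph{test object} over $Y$ consists of a projective morphism $g\colon Y'\to Y$ and a vector bundle $\pi\colon F\to Y'$ of constant rank. We denote it by $F$. For $X\to Y$ we put $X_F=X\times_YF$, and we denote base changes of a morphism by the same letter. The following is a variant of \cite[Definition B.1]{BS}.

\begin{definition}
The \emph{restricted Chow group} $\CH^Y_d(X)$ is generated by symbols $\cl{F,\alpha}$, with $F$ a test object over $Y$ and $\alpha\in Z_{d+\rk F}(X_F)$. The symbols are linear in $\alpha$ and satisfy:
\begin{enumerate}[label=(R\arabic*)]
\item $\cl{F,\alpha}=0$ if $\alpha$ is rationally equivalent to zero;
\item $\cl{F_1,\varphi^*\alpha}=\cl{F,\alpha}$ for a surjection $\varphi\colon F_1\to F$ of bundles on $Y'$;
\item $\cl{p^*F,\alpha}=\cl{F,p_*\alpha}$ for a projective morphism $p\colon Y''\to Y'$ over $Y$.
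\end{enumerate}
For the zero bundle on $Y$ we write simply $\cl\alpha$.
\end{definition}

We have $\CH^X_*(X)=\CH_*(X)$. Indeed, (R1)--(R3) hold in Kresch's group by its definition and \cite[Remark 2.1.16]{Kre}. Conversely, inclusions of components are instances of (R3), and each relation in \cite[Definition 2.1.9]{Kre} follows from (R1), (R2) and (R3).

We use four formal properties.
\begin{enumerate}[label=(P\arabic*)]
\item By Lemma \ref{lem:naive}, the groups $\CH^Y_*(-)$ have functorial flat pullbacks and $\Lambda$-proper pushforwards, which commute in cartesian squares.
\item For $Z\subseteq X$ closed, the sequence $\CH^Y_*(Z)\to\CH^Y_*(X)\to\CH^Y_*(X\setminus Z)\to0$ is exact. It is a colimit of excision sequences of naive Chow groups, and colimits are right exact.
\item For $X\to Y_1\to Y$, pulling back test objects defines a map $\iota\colon\CH^Y_*(X)\to\CH^{Y_1}_*(X)$, which commutes with the operations in (P1).
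\item If $F$ and $F'$ are test objects, so is $F\times_YF'$. Hence there is a map
\[
\tau_F\colon\CH^Y_{d+\rk F}(X_F)\to\CH^Y_d(X),\qquad\cl{F',\alpha}\mapsto\cl{F\times_YF',\alpha},
\]
which commutes with the operations in (P1). By (R2) and (R3),
\begin{equation}\label{eq:tau}
\tau_F\cl\alpha=\cl{F,\alpha},\quad\tau_{F_1}\varphi^*=\tau_F,\quad\tau_Fp_*=\tau_{p^*F},\quad\tau_F\pi^*=g_*.
\end{equation}
\end{enumerate}

\section{Chern classes on restricted Chow groups}\label{sec:chern}
In this section $Y$ is fixed, and $X$ and $V$ are stacks with a \emph{mild} morphism to $Y$, not necessarily proper. By Lemma \ref{lem:perm}, any stack that is projective or affine over $X$, or open in $X$, is again mild over $Y$. In particular this holds for $X_F$.

\subsection{The first Chern class}
A line bundle on an integral stack need not have a rational section. We produce one, for a power of the line bundle, on a suitable test object.

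Let $y$ be a point of $Y$, and let $Z$ be its closure with the reduced structure. A test object $F\to Y'\to Y$ is \emph{adapted} to $y$ if
\begin{itemize}
\item $Y'$ maps to $Z$, isomorphically over a dense open substack of $Z$, and
\item on a dense open subset of the geometric fibre $F_y$, the stabilizers for the action of $G_y$ equal $G_y^\ant$.
\end{itemize}
If $F_1$ and $F_2$ are adapted to $y$, so is $F_1\times_YF_2$.

\begin{lemma}
Every point of $Y$ has an adapted test object.
\end{lemma}
\begin{proof}
The generic gerbe $\mathcal Z$ of $Z$ becomes $BG$ over a finite extension of $k(Z)$. Let $\epsilon\colon BG\to\mathcal Z$ be the resulting finite flat map, and let $R$ be a faithful representation of $G^\aff$. Since $\epsilon^*\epsilon_*R\to R$ is surjective, $G^\aff$ acts faithfully on the fibre of $\epsilon_*R$. If $r$ is the rank of $\epsilon_*R$, then $G^\aff$ acts freely on the set of bases, which is open and dense in the fibre of $(\epsilon_*R)^{\oplus r}$. Spread this bundle out to a dense open $U\subseteq Z$. By \cite[Proposition 2.3.3]{Kre}, it extends to a vector bundle on a stack which is projective over $Z$ and isomorphic to $Z$ over $U$.
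\end{proof}

Let $V$ be integral, with generic point $v$ lying over $y$, and let $F$ be adapted to $y$. Let $V'$ be the integral component of $V\times_YY'$ that maps birationally to $V$, and let $V^F\subseteq V_F$ be the total space of $F$ over $V'$. By (R2), (R3) and \eqref{eq:naiveproj}, for any Cartier divisor $D$ on $V$ we have
\begin{equation}\label{eq:refine}
\cl{F,[V^F]}=\cl{[V]},\qquad\cl{F,[D|_{V^F}]}=\cl{[D]}.
\end{equation}
The generic stabilizer of $V^F$ is $\ker(G_v\to G_y^\aff)$. It acts on any vector bundle pulled back from $V$ through its image in $G_v^\aff$, which is the small group $N_v$. This is where mildness is used.

Let $L$ be a line bundle on $V$. By Lemma \ref{lem:small}, there is a positive integer $n\in\Lambda^\times$ such that $L^{\otimes n}$ has a nonzero rational section $s$ on $V^F$. Put
\[
c(V,L)=\tfrac1n\cl{F,\dv s}\in\CH^Y_{\dim V-1}(V).
\]
This class does not depend on the choices. Indeed, let $(F_i,n_i,s_i)$, $i=1,2$, be two choices. Apply \eqref{eq:refine} to $V^{F_1}$ and $F_2$, and then apply $\tau_{F_1}$. This shows that the first class is unchanged when $F_1$ is replaced by $F_1\times_YF_2$, and by symmetry the same holds for the second. On $V^{F_1\times_YF_2}$ the quotient $s_1^{n_2}/s_2^{n_1}$ is a rational function, so (R1) applies.

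For a line bundle $L$ on $X$, define $c_L\colon Z_d(X)\to\CH^Y_{d-1}(X)$ by sending $[V]$ to the pushforward of $c(V,L|_V)$. We omit pullbacks of line bundles from the notation.

\begin{lemma}\label{lem:cL}
The map $c_L$ is additive in $L$. For a Cartier divisor $D$ on an integral stack $V$ we have $c_{\cO(D)}[V]=\cl{[D]}$. The map $c_L$ commutes with projective pushforward and smooth pullback between stacks that are mild over $Y$.
\end{lemma}
\begin{proof}
Additivity is clear, and the second assertion is \eqref{eq:refine}.

Let $h\colon W\to V$ be a projective surjection of integral stacks. Their generic points have the same image in $Y$, so we may use the same $F$ and $s$ for both. The map $W^F\to V^F$ has the same degree as $h$, and \eqref{eq:naiveproj} gives $h_*c(W,L)=\deg(W/V)\,c(V,L)$.

Let $h\colon W\to V$ be smooth. Then $W$ is reduced and its components $W_i$ dominate $V$. The stack $W\times_VV^F$ is reduced with components $W_i^F$. So $h^*\dv s=\sum_i\dv(s|_{W_i^F})$, by \cite[Lemma 1.7.2]{Ful} on an atlas.
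\end{proof}

\begin{lemma}\label{lem:comm}
For Cartier divisors $D,D'$ on an integral stack $V$ we have $c_{\cO(D)}[D']=c_{\cO(D')}[D]$.
\end{lemma}
\begin{proof}
We follow \cite[Theorem 2.4]{Ful}. The difference $B(D,D')$ of the two sides is biadditive and alternating. For $h$ projective and birational, Lemma \ref{lem:cL} gives $h_*B(h^*D,h^*D')=B(D,D')$. After its ideal of denominators is blown up, a Cartier divisor becomes a difference of effective ones. So we may assume that $D,D'$ are effective and that $V$ is normal. We use induction on
\[
\varepsilon(D,D')=\max_W\ \ord_W(D)\ord_W(D'),
\]
where $W$ runs over the prime divisors of $V$.

If $\varepsilon(D,D')=0$, then $c_{\cO(D)}[D']$ is the class of the cycle $\sum_W\ord_W(D')[D|_W]$. This cycle is $[D\cap D']$, since the two-dimensional local rings of an atlas are Cohen--Macaulay. It is symmetric in $D$ and $D'$.

Otherwise let $h$ be the normalized blowup of $D\cap D'$, with exceptional divisor $E$. Write $h^*D=E+C$ and $h^*D'=E+C'$. Smooth locally on $V$, the normalized blowup is finite over $V\times\PP^1$, and $C,C'$ are the preimages of $0,\infty$. Thus $C$ and $C'$ are effective, disjoint and finite over $V$. A common component of $C$ and $E$ is therefore the strict transform of a prime divisor $W$ of $V$. With $a=\ord_W D$ and $b=\ord_WD'$, the orders of $C$ and $E$ along it are $a-b$ and $b>0$. Hence $\varepsilon(C,E)<\varepsilon(D,D')$, and likewise for $(E,C')$. By induction,
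\[
B(h^*D,h^*D')=B(E,C')+B(C,E)+B(C,C')=0.\qedhere
\]
\end{proof}

For a vector bundle $E$, we write $\PP(E)$ for its bundle of lines.

\begin{proposition}\label{prop:c1}
The formula $c_1(L)\cl{F,\alpha}=\tau_F(c_L\alpha)$ defines an operator on $\CH^Y_*(X)$. It is additive in $L$, and it commutes with projective pushforward and smooth pullback between stacks that are mild over $Y$.

Let $0\to E'\to E\to L\to0$ be an exact sequence of vector bundles on $X$, with $L$ of rank one. Let $i\colon\PP(E')\to\PP(E)$ be the inclusion and $q',q$ the projections to $X$. Then
\begin{equation}\label{eq:hyp}
c_1(\cO(1)\otimes L)\,q^*=i_*q'^*.
\end{equation}
\end{proposition}
\begin{proof}
We first show that $c_L(\dv\phi)=0$ for a rational function $\phi$ on an integral stack $V$. Choose an adapted $F$. Lemma \ref{lem:cL} and the identity $\tau_F\pi^*=g_*$ give
\[
c_L(\dv\phi)=\tau_F\,c_L\big(\dv(\phi|_{V^F})\big).
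\]
So we may replace $V$ by $V^F$ and assume that $L^{\otimes n}=\cO(D)$ with $n\in\Lambda^\times$. Then $n\,c_L(\dv\phi)=c_{\cO}[D]=0$ by Lemma \ref{lem:comm}.

Thus the formula respects (R1). It respects (R2) and (R3) by Lemma \ref{lem:cL} and \eqref{eq:tau}. Additivity and the compatibilities follow from Lemma \ref{lem:cL} and (P4). By (P4), it suffices to check \eqref{eq:hyp} on classes $\cl{[V]}$. There it holds because $\PP(E'|_V)$ is the divisor of a section of $\cO(1)\otimes L$ on $\PP(E|_V)$.
\end{proof}

\subsection{Homotopy invariance}
\begin{lemma}\label{lem:split}
Let $E$ be a vector bundle of rank $r\geq1$ on $X$, let $q\colon\PP(E)\to X$ be the projection, and put $\zeta=c_1(\cO(1))$. On restricted Chow groups, $q_*$ is surjective and $q_*\zeta^{r-1}q^*=\id$. In particular $q^*$ is injective.
\end{lemma}
\begin{proof}
For surjectivity, by (P4) and \eqref{eq:refine} it suffices to write $[V^F]$ as the pushforward of a cycle, where $V\subseteq X$ is integral and $F$ is adapted. Let $W\subseteq\PP(E|_{V^F})$ be an integral closed substack dominating $V^F$. Its generic stabilizer acts on $\cO(1)$ through a subgroup of $N_v$. So $\cO(n)|_W$ has a nonzero rational section $s$ for some $n\in\Lambda^\times$.

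Start with the cycle $[\PP(E|_{V^F})]$. Replace each component $[W]$ by $\frac1n\dv s$, and discard the components that do not dominate $V^F$. After $r-1$ such steps we have a cycle $\gamma$. On the fibre over a generic point of an atlas of $V^F$, it represents the $(r-1)$-st power of the hyperplane class. Hence $q_*\gamma=[V^F]$.

Put $\theta_j=q_*\zeta^jq^*$. We claim that $\theta_j=0$ for $j<r-1$ and that $\theta_{r-1}=\id$. The $\theta_j$ commute with pushforward from the flag bundle of $E$, which is surjective by the first part. So we may assume that $E$ has a complete flag. The claim is clear for $r=1$. For $r\geq2$ we have $\theta_0=0$ on the level of cycles. Let $E'$ be the member of the flag of rank $r-1$, with operators $\theta'_j$, and let $L=E/E'$. Applying $q_*\zeta^j$ to \eqref{eq:hyp} gives
\[
\theta_{j+1}+\theta_j\,c_1(L)=\theta'_j.
\]
The claim follows by induction on $r$ and $j$.
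\end{proof}

\begin{proposition}\label{prop:homotopy}
For a vector bundle $\pi\colon E\to X$, the map $\pi^*\colon\CH^Y_d(X)\to\CH^Y_{d+\rk E}(E)$ is an isomorphism.
\end{proposition}
\begin{proof}
We first prove the same statement for a torsor $\pi\colon A\to X$ under a line bundle $L$. It corresponds to an extension $0\to L\to H\to\cO\to0$. The stack $A$ is the complement of the section $i\colon X=\PP(L)\to P$ of the bundle $q\colon P=\PP(H)\to X$, and $\cO(1)|_A$ is trivial.

Suppose that $\pi^*\beta=0$. By (P2), $q^*\beta=i_*\gamma$ for some $\gamma$. Then $\gamma=q_*q^*\beta=0$, so $\beta=0$ by Lemma \ref{lem:split}.

For surjectivity, put $Q=q^*H/\cO(-1)$. Apply \eqref{eq:hyp} to the diagonal $\Delta$ in the projective bundle $p_1\colon P\times_XP\to P$. For $\alpha\in\CH^Y_*(P)$ we get
\begin{align*}
\alpha=p_{2*}\Delta_*\alpha&=p_{2*}\,c_1\big(p_1^*Q\otimes p_2^*\cO(1)\big)\,p_1^*\alpha\\
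&=q^*q_*\big(c_1(Q)\alpha\big)+\zeta\,q^*q_*\alpha.
\end{align*}
The last term vanishes on $A$. By (P2), every class on $A$ is therefore a pullback.

A vector bundle with a complete flag is a tower of such torsors, so the proposition holds for it. In general, pull $E$ back along its flag bundle $b$. By Lemma \ref{lem:split}, $b^*$ is injective and $b_*$ is surjective, both over $X$ and over $E$. As $\pi^*$ commutes with $b^*$ and with $b_*$, it is injective and surjective.
\end{proof}

\section{Proper pushforward}\label{sec:push}
\subsection{The comparison theorem}
\begin{theorem}\label{thm:compare}
If $X\to Y$ is mild, then $\iota\colon\CH^Y_*(X)\to\CH_*(X)$ is an isomorphism.
\end{theorem}
\begin{proof}
Let $E\xrightarrow{\pi}X'\xrightarrow{g}X$ be a test object over $X$, and let $\alpha$ be a cycle on $E$. By Proposition \ref{prop:homotopy}, there is a unique $\beta\in\CH^Y_*(X')$ with $\pi^*\beta=\cl\alpha$. Put $\sigma\cl{E,\alpha}=g_*\beta$. By (P1) this respects (R1)--(R3), so it defines a map $\sigma\colon\CH_*(X)\to\CH^Y_*(X)$.

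Computing in the groups $\CH^X_*(-)$ and using \eqref{eq:tau}, we find
\[
\iota\sigma\cl{E,\alpha}=g_*\iota\beta=\tau_E\pi^*\iota\beta=\tau_E\cl\alpha=\cl{E,\alpha}.
\]
If $E=X_F$ for a test object $F$ over $Y$, then computing in $\CH^Y_*(-)$ we find
\[
\sigma\iota\cl{F,\alpha}=g_*\beta=\tau_F\pi^*\beta=\cl{F,\alpha}.\qedhere
\]
\end{proof}

\subsection{Construction and compatibilities}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Define $f_*$ as the composition
\[
\CH_d(X)\xrightarrow{\iota^{-1}}\CH^Y_d(X)\longrightarrow\CH^Y_d(Y)=\CH_d(Y),
\]
where the second map comes from (P1). Thus
\begin{equation}\label{eq:formula}
f_*\cl{X_F,\alpha}=\cl{F,f_*\alpha}
\end{equation}
for test objects $F$ over $Y$, and the classes $\cl{X_F,\alpha}$ generate $\CH_*(X)$.

Property (1) is the case of the trivial test object. Kresch's projective pushforward satisfies \eqref{eq:formula} by (R3), and the pushforward of \cite[Theorem B.17]{BS} satisfies it by definition. So both agree with ours. Property (3) follows from \eqref{eq:formula} and Lemma \ref{lem:naive}. So does functoriality for $X\to Y\to Z$, because by Theorem \ref{thm:compare} we may use test objects over $Z$.

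For uniqueness, note that $\cl{X_F,\alpha}=g_*(\pi^*)^{-1}\cl\alpha$ in Kresch's groups. The base changes of $f$ to $Y'$ and to $F$ are admissible by Lemma \ref{lem:perm}. Hence (1)--(3) force \eqref{eq:formula}.

We turn to Gysin maps. For a function $t\colon Y\to\mathbb A^1$, the Gysin map to the zero fibre sends $\cl{F,[V]}$ to $\cl{F,\dv(t|_V)}$, or to zero if $t|_V=0$ \cite[Section 2.2]{Kre}. It commutes with $f_*$ by \eqref{eq:naiveproj} and \eqref{eq:formula}.

Now let $u\colon Z_1\to Z$ be a regular local immersion with normal bundle $\mathcal N$. Let $Y\to Z$ be a morphism, and let $X_1,Y_1$ be the base changes of $X,Y$ to $Z_1$. Let $M_Y\to\mathbb A^1$ be the deformation to the normal cone of $Y_1\to Y$. The class $u^!\beta$ is defined in \cite[Section 3.1]{Kre} as follows. Pull $\beta$ back to $Y\times\Gm$, extend it arbitrarily to $M_Y$, and apply the Gysin map to the zero fibre. Then push forward to $\mathcal N|_{Y_1}$ and invert the pullback from $Y_1$.

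The morphism $M_Y\to Y\times\mathbb A^1$ is representable with affine geometric fibres, and so is $Y_1\to Y$. Moreover $M_X\to X\times_YM_Y$ is a closed immersion. By Lemma \ref{lem:perm}, the morphism induced by $f$ at each stage of the construction is admissible. Each step commutes with the corresponding pushforward, by (2), (3) and the case of a function. So $u^!$ commutes with $f_*$.

Finally, $c_1(L)\cap\beta=0^!0_*\beta$ for the zero section of $L$. All Chern classes are built from first Chern classes, flat pullbacks and projective pushforwards by means of Segre classes. This gives the projection formula.
\end{proof}

By (3), the pushforward commutes with restriction to open substacks. It therefore extends to stacks locally of finite type, whose Chow groups are inverse limits over open substacks of finite type \cite[Appendix A]{BS}.

\section{Morphisms without a pushforward}\label{sec:counter}
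\subsection{An invariant supported on a divisor}
Let $S$ be a smooth connected $k$-scheme. Let $\cG\to S$ be a smooth separated group scheme of finite type whose generic fibre is anti-affine, and put $Y=B_S\cG$. Let $D\subset S$ be a prime divisor, $T$ a split torus with character group $M$, and $T\times D\to\cG_D$ a homomorphism.

Flat pullback gives a map
\[
\CH_*(Y_D)\to\CH_*(D\times BT)=\CH_*(D)\otimes\Sym M,
\]
where the equality is the projective bundle formula. Taking the coefficient of $[D]$ and discarding its constant term, we obtain $\lambda_D\colon\CH_*(Y_D)\to\Sym^{>0}M\otimes\Lambda$.

\begin{lemma}\label{lem:residue}
Let $F$ range over test objects over $Y$, and $V$ over integral closed substacks of $F$.
\begin{enumerate}[label=(\alph*)]
\item If $V$ dominates $S$, then $\cl{F,[V]}$ is a pullback from $\CH_*(S)$.
\item There is a homomorphism $\rho_D\colon\CH_*(Y)\to\Sym^{>0}M\otimes\Lambda$ which sends $\cl{F,[V]}$ to $\lambda_D\cl{F_D,[V]}$ if $V$ lies over $D$, and to zero otherwise.
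\end{enumerate}
\end{lemma}
\begin{proof}
(a) By (R3) we may replace the base $Y'$ of $F$ by the closure of the image of $V$, with its reduced structure. Write $Y'=[Q/\cG]$ and $F=[F_Q/\cG]$. The scheme $F_Q$ is reduced and separated over $S$, and its fibre over the generic point $\eta\in S$ is dense.

The group $\cG_\eta$ acts trivially on $Q_\eta$, which lies in the projectivization of a representation. It also acts trivially on any equivariant vector bundle on $Q_\eta$, since $\cO(\cG_\eta\times_\eta U)=\cO(U)$ for affine open $U\subseteq Q_\eta$. The scheme $\cG\times_SF_Q$ is reduced with dense generic fibre, so $\cG$ acts trivially on $F_Q$. Hence the test object and all of its cycles are pulled back along $Y\to S$.

(b) The relations (R1)--(R3) are generated by relations attached to a single integral substack $W$ of a test object: the divisor of a function on $W$, a pullback of $[W]$, or a pushforward of $[W]$. If $W$ lies over $D$, then the relation holds in $\CH_*(Y_D)$, so $\rho_D$ respects it.

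Suppose that $W$ does not lie over $D$. We show that each term of the relation has value zero. For (R2) and (R3), no term lies over $D$. For (R1), a component $V$ of the divisor can contribute only if it dominates $D$, and then $W$ dominates $S$. By the proof of (a) applied to $W$, the class $\cl{F_D,[V]}$ is a pullback from $\CH_*(D)$. So $\lambda_D$ vanishes on it.
\end{proof}

\subsection{The obstruction from \texorpdfstring{$\mu_\ell$}{roots of unity}}
\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
The Weierstrass family $y^2+xy=x^3+a$ over the $a$-line has discriminant $-a(1+432a)$ and a split nodal fibre at $a=0$. Let $(S,s)$ be a connected \'etale neighbourhood of $a=0$ with $k(s)=k$, over which all other fibres are smooth. Let $\cG\to S$ be the smooth locus of the family. It is a group scheme with $\cG_s=\Gm$.

Over the henselization at $s$, the finite part of $\cG[\ell]$ is finite flat with special fibre $\mu_\ell$. Its Cartier dual is \'etale with constant special fibre, hence constant. After refining $S$, we therefore have a subgroup $\mu_{\ell}\times S\subseteq\cG$.

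The quotient $\cG'=\cG/\mu_\ell$ is semi-abelian, so it is the identity component of the N\'eron model of its generic fibre \cite[Section 7.4]{BLR}. Over the completion at $s$, the quotient map is the isogeny of Tate curves $\Gm/q^\ZZ\to\Gm/q^{\ell\ZZ}$, where $q$ is a uniformizer. Let $P\to S$ be the minimal regular model of the generic fibre of $\cG'$. Then $\cG'$ acts on $P$, and $P_s$ is the standard $\ell$-gon \cite[II.1 and VII]{DR}.

Thus $P_s$ is a cycle of curves $C_i\cong\PP^1$, indexed by $i\in\ZZ/\ell$. Its node $z_i$ is the point $0$ of $C_i$ and the point $\infty$ of $C_{i-1}$. At $z_i$, the group $\cG_s$ acts with weight $\ell$ on the tangent line of $C_i$ and with weight $-\ell$ on that of $C_{i-1}$. Consider
\[
f\colon X=[P/\cG]\longrightarrow Y=B_S\cG.
\]
This morphism is proper, flat and representable. Over $U=S\setminus\{s\}$ we have $X_U=U\times B\mu_\ell$ and $N_x=\mu_\ell$. Over $s$ we have $N_x=1$.

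The standard character of $\mu_\ell$ defines a line bundle on $X_U$ with trivial $\ell$-th power. Since $X$ is regular, it extends to a line bundle $L$ on $X$. Put $X_i=[C_i/\Gm]$. Then
\[
L^{\otimes\ell}\cong\cO\Big(\sum_ia_iX_i\Big)
\]
for some integers $a_i$. Let $w_i$ be the weight of $L$ at $z_i$. There $\cO(X_i)$ has weight $-\ell$ and $\cO(X_{i-1})$ has weight $\ell$, so $w_i=a_{i-1}-a_i$. The group $\mu_\ell$ acts trivially on the connected scheme $P$, so it acts on $L$ by the standard character everywhere. Hence $w_i\equiv1\pmod\ell$.

Let $h_i\colon X_i\to X$ be the inclusion, and put $\alpha=c_1(L)^{2\ell}\cap[X]$. Then
\[
\ell\alpha=\sum_ia_i\,h_{i*}\big(c_1(L)^{2\ell-1}\cap[X_i]\big).
\]
Each $fh_i$ is projective, being a $\PP^1$-bundle over the closed substack $Y_s=B\Gm$. Write $\CH^*(B\Gm)=\Lambda[t]$. By the localization formula on $\PP^1$, the class $c_1(L)^{2\ell-1}\cap[X_i]$ pushes forward to $\ell^{-1}(w_i^{2\ell-1}-w_{i+1}^{2\ell-1})\,t^{2\ell-2}$ on $Y_s$.

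Suppose that $f_*h_{i*}=(fh_i)_*$ for all $i$. Apply Lemma \ref{lem:residue} with $D=\{s\}$ and $T=\cG_s$. Since $2\ell-2>0$, we get
\[
\ell\,\rho_D(f_*\alpha)=\sum_ia_i\,\frac{w_i^{2\ell-1}-w_{i+1}^{2\ell-1}}{\ell}\,t^{2\ell-2}=-\frac1\ell\Big(\sum_iw_i^{2\ell}\Big)\,t^{2\ell-2}.
\]
Each $w_i^{2\ell}$ is congruent to $1$ modulo $\ell^2$, and there are $\ell$ of them. So the coefficient on the right is an integer congruent to $-1$ modulo $\ell$. It is not divisible by $\ell$ in $\Lambda$, a contradiction.
\end{proof}

\subsection{The obstruction from a torus}
\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
By extending scalars we may assume that $\Lambda=\QQ$. Let $E$ be an elliptic curve over $k$, and let $T$ be the split torus with character group $M=\ZZ^r$. By the Barsotti--Weil formula \cite[III.18]{Oor}, commutative extensions of $E$ by $T$ are parametrized by $S=\Hom(M,E^\vee)\cong E^r$. Let
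\[
1\to T\times S\to\cG\to E\times S\to1
\]
be the universal extension. The line bundle $\cP_m$ on $E\times S$ associated with $m\in M$ is the pullback of the Poincar\'e bundle $\cP$ by the evaluation map $e_m\colon S\to E^\vee$. For $m\neq0$ it is nontrivial of degree zero over the generic point $\eta\in S$. Hence $\cO(\cG_\eta)=\bigoplus_mH^0(E_\eta,\cP_m)=k(\eta)$, and Lemma \ref{lem:residue} applies.

Consider
\[
f\colon X=S\times BT\longrightarrow Y=B_S\cG.
\]
It is smooth, proper and representable with fibre $E$, and $N_x\subseteq T$. We grade by codimension, so that
\[
\CH^2(X)=\CH^2(S)\oplus\big(\CH^1(S)\otimes M\big)\oplus\Sym^2M_\QQ.
\]
Summing over all prime divisors $D\subset S$, define
\[
\rho\colon\CH^2(Y)\to\mathrm{Div}(S)\otimes M_\QQ,\qquad\rho(\beta)=\sum_D[D]\otimes\rho_D(\beta).
\]
The target consists of actual divisors, not divisor classes.

\medskip\noindent\emph{Step 1: $\rho(\beta)$ represents the component of $f^*\beta$ in $\CH^1(S)\otimes M$.}
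Let $\beta=\cl{F,[V]}$, and let $Z$ be the closure of the image of $V$ in $S$. If $Z=S$, both sides vanish by Lemma \ref{lem:residue}. If $Z$ has codimension at least two, both vanish for dimension reasons. If $Z$ is a divisor, the claim is the definition of $\lambda_Z$.

\medskip\noindent\emph{Step 2: symmetries.}
Let $\gamma$ be an endomorphism of $M$ whose determinant is invertible in $k$. It induces \'etale isogenies $\gamma_T$ of $T$ and $\gamma_S$ of $S$. The pushout of $\cG$ along $\gamma_T$ is $\gamma_S^*\cG$. This gives a flat morphism $\gamma_Y\colon Y\to Y$, which is an automorphism if $\gamma\in\mathrm{GL}(M)$. The base change of $f$ along $\gamma_Y$ is $f$ itself, with projection $\gamma_X=\gamma_S\times B\gamma_T$. We have
\begin{equation}\label{eq:equiv}
\rho\,\gamma_Y^*=(\gamma_S^*\otimes\gamma)\,\rho.
\end{equation}
Indeed, $\gamma_Y^*$ preserves the three cases of Step 1. In the first two, both sides vanish. In the third, \eqref{eq:equiv} is the functoriality of flat pullback over $\gamma_S^{-1}(Z)\to Z$.

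Suppose now that $f_*$ exists, and define
\[
\Theta\colon\Sym^3M_\QQ\subseteq\CH^3(X)\xrightarrow{f_*}\CH^2(Y)\xrightarrow{\rho}\mathrm{Div}(S)\otimes M_\QQ.
\]
Its source is finite-dimensional, so only finitely many prime divisors occur in its image. Let $\Sigma\subset S$ be their union.

\medskip\noindent\emph{Step 3: $\Sigma$ is empty.}
Base change along $\gamma_Y$ and \eqref{eq:equiv} give $\Theta\circ\Sym^3\gamma=(\gamma_S^*\otimes\gamma)\circ\Theta$. Since $\gamma$ is invertible on $M_\QQ$, it follows that $\gamma_S^{-1}(\Sigma)=\Sigma$.

For $r=1$, take for $\gamma$ an integer $n\geq2$ invertible in $k$. The preimage of the finite set $\Sigma(\bar k)$ has $n^2$ times as many elements, so $\Sigma$ is empty.

For $r=2$, we use only $\gamma\in\mathrm{GL}(M)$. A component $D$ of $\Sigma\subset E^2$ is invariant under $(x,y)\mapsto(x+ny,y)$ for some $n\geq1$. If $D$ dominated the second factor, its geometric generic fibre would be a finite nonempty set invariant under translation by a point of infinite order. By symmetry, $D$ dominates neither factor, which is impossible for a curve.

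\medskip\noindent\emph{Step 4: $\Sigma$ is not empty.}
The second projection $p_2\colon X\times_YX\to X$ is the projective morphism $E\times X\to X$, and $p_1^*m=m+c_1(\cP_m)$. Base change along $f$ gives
\[
f^*f_*(m^3)=p_{2*}\big((m+c_1(\cP_m))^3\big).
\]
The component in $\CH^1(S)\otimes M$ is $3\,e_m^*(z)\otimes m$, where $z$ is the pushforward of $c_1(\cP)^2$ to $E^\vee$. The zero-cycle $z$ has degree $-2$. So this component is nonzero when $m$ is a basis vector. By Step 1, $\Theta(m^3)\neq0$, contradicting Step 3.
\end{proof}

\section{The tautological ring of \texorpdfstring{$\M_{1,0,a}$}{M(1,0,a)}}\label{sec:taut}
In this section we prove Theorem \ref{thm:taut}. Write $\M=\M_{1,0,a}$.

A singular prestable curve has affine automorphism group. For a smooth curve $C$ of genus one, $\mathrm{Aut}(C)^\ant$ is the group of translations, which meets the stabilizer of a point of $C$ trivially. So all groups $N_x$ of the universal curve $\pi$ are trivial, and $\pi$ is $\ZZ$-admissible. From now on $\Lambda=\QQ$.

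\subsection{The intersection product}
Let $\Gamma$ be an $\mathcal A$-valued prestable graph with at least one edge. The gluing map $\xi_\Gamma\colon\M_\Gamma\to\M$ is a finite regular local immersion, since smooth locally it is a disjoint union of gluing maps of stable curves \cite[Lemma 2.2]{BS}. The stacks $\M_\Gamma$ and $\M_{1,1,a}$ are smooth with affine stabilizers. On such stacks the Chow ring equals the operational Chow ring \cite[Theorem C.6]{BS}.

\begin{lemma}\label{lem:gen}
Every $\gamma\in\CH^d(\M)$ has the form $c[\M]+\sum_\Gamma\xi_{\Gamma*}\beta_\Gamma$, where $c\in\QQ$ and $\Gamma$ runs over the finitely many graphs with one edge.
\end{lemma}
\begin{proof}
Let $\M^{\mathrm{sm}}$ be the locus of smooth curves. The Jacobian defines a smooth gerbe $\M^{\mathrm{sm}}\to\mathcal M_{1,1}$ with trivial groups $N_x$. For a test object $F$ over $\mathcal M_{1,1}$, every cycle on $\M^{\mathrm{sm}}_F$ is pulled back from $F$. By Theorem \ref{thm:compare}, $\CH^*(\M^{\mathrm{sm}})$ is therefore a quotient of $\CH^*(\mathcal M_{1,1})=\QQ$.

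The boundary has affine stabilizers. Rational pushforward along a finite surjection onto such a stack is surjective \cite[Proposition B.19]{BS}. The lemma now follows by excision on the open substack of curves with at most $d$ nodes, which has the same Chow group in codimension $d$.
\end{proof}

Fix such an expression for $\gamma$. Let $B\to\M$ be the identity, or any morphism from a stack with affine stabilizers. Define an operator on $\CH_*(B)$ by
\[
D_\gamma(\delta)=c\,\delta+\sum_\Gamma\xi_{\Gamma*}\big(\beta_\Gamma\cap\xi_\Gamma^!\delta\big),
\]
where $\beta_\Gamma$ acts on $B\times_\M\M_\Gamma$ as an operational class. By Theorem \ref{thm:main} and \cite[Theorem 2.1.12]{Kre}, these operators commute with flat pullbacks, Gysin maps and admissible representable pushforwards.

If $B$ is smooth with affine stabilizers, then $D_\gamma$ is thus an operational class on $B$, and it acts as multiplication by $D_\gamma[B]$. Moreover $D_\gamma[\M]=\gamma$. Let $u$ be $\pi$ or a gluing map $\xi_\Gamma$ as above, and write $u^*$ for the flat or Gysin pullback. We obtain
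\begin{equation}\label{eq:product}
u^*D_\gamma(\delta)=u^*\gamma\cdot u^*\delta,\qquad D_\gamma(u_*\beta)=u_*(u^*\gamma\cdot\beta).
\end{equation}
By Lemma \ref{lem:gen}, the second identity shows that the operator $D_\gamma$ on $\CH^*(\M)$ depends only on $\gamma$, and that $D_\gamma(\delta)=D_\delta(\gamma)$.

Put $\gamma\cdot\delta=D_\gamma(\delta)$. By \eqref{eq:product}, the operators $D_\gamma D_\delta$ and $D_{\gamma\cdot\delta}$ agree on $[\M]$ and on all classes $\xi_{\Gamma*}\beta$. So the product is associative. The identities \eqref{eq:product} now say that $u^*$ is a ring homomorphism satisfying the projection formula.

\subsection{Decorated strata classes}
The definition of the tautological rings, as the smallest system of subalgebras closed under gluing and forgetful pushforwards, now makes sense for all $(g,n)$. The rings with $(g,n)\neq(1,0)$ are those of \cite{BS}, since $\M$ does not occur in the source of any forgetful or nontrivial gluing map.

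Let $\mathcal S\subseteq\R^*(\M)$ be the span of the decorated strata classes. It is spanned by monomials in the $\kappa_m$ and by the classes $[\Gamma,\alpha]=\xi_{\Gamma*}\alpha$ for graphs with at least one edge. We must show that $\mathcal S$ has tautological pullbacks, is closed under products, and contains the pushforwards of tautological classes.

\medskip\noindent\emph{Pullbacks.}
The classes $\kappa_m$ and $[\Gamma,\alpha]$ are pushforwards along $\pi$ and $\xi_\Gamma$. By Theorem \ref{thm:main}, their pullbacks along $u$ can be computed on the fibre product of $u$ with $\pi$ or $\xi_\Gamma$. These fibre products have affine stabilizers. Their geometric description in \cite[Propositions 3.6, 3.8 and 3.10]{BS} does not use $(g,n)\neq(1,0)$. From this point the computations of \cite[Section 3.2]{BS} apply unchanged. They express $u^*[\Gamma,\alpha]$ as a sum of decorated strata classes, and they give
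\[
\xi_\Gamma^*\kappa_m=\sum_{v\in V(\Gamma)}\kappa_{v,m},\qquad\pi^*\kappa_m=\kappa_m-\psi_1^m.
\]
As $u^*$ is multiplicative, all of $u^*\mathcal S$ is tautological.

\medskip\noindent\emph{Products.}
For $\gamma\in\mathcal S$ we have $\gamma\cdot[\Gamma,\alpha]=\xi_{\Gamma*}(\xi_\Gamma^*\gamma\cdot\alpha)$, which lies in $\mathcal S$. Products of monomials in the $\kappa_m$ lie in $\mathcal S$ by definition.

\medskip\noindent\emph{Pushforwards.}
Gluing maps send decorated strata classes to decorated strata classes. Now consider $\pi_*[\Gamma,\alpha]$ for a decorated stratum class on $\M_{1,1,a}$. If $\Gamma$ has an edge, then so does the graph $\Gamma'$ obtained by forgetting the marking and stabilizing, because $a\neq0$. The map $\pi\xi_\Gamma$ factors through $\xi_{\Gamma'}$. So $\pi_*[\Gamma,\alpha]\in\mathcal S$, by functoriality and \cite[Theorem 1.4]{BS} for the vertices of $\Gamma'$. If $\Gamma$ has no edge, then $\alpha$ is a polynomial in $\psi_1$ and the classes $\pi^*\kappa_m$. By the projection formula, $\pi_*\alpha$ is a polynomial in the $\kappa_m$.

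Hence $\mathcal S=\R^*(\M)$, which completes the proof of Theorem \ref{thm:taut}. \qed

\end{document}
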